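\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SRF}{{\rm SRF}}
\newcommand{\SNR}{{\rm SNR}}
\newcommand{\md}{{\rm md}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hF}{\widehat F}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\Fit}{\textsc{Fit}}
\newcommand{\Screen}{\textsc{Screen}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}{Algorithm}
\numberwithin{equation}{section}

\begin{document}

\title{Instance-Optimal Multi-snapshot Spectral Estimation\\ in Polynomial Time for Arbitrary Arrays}
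\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the localization of $S$ point sources from $L$ snapshots of an arbitrary sensor array. We assume no Vandermonde structure, no separation or clump model, and no incoherence of the steering vectors. We give polynomial-time estimators that return exactly $S$ locations and, on every array and every support, attain the two-point lower bound of that instance at a moderately larger noise level. The loss in noise level depends on $S$ and on the condition number $\kappa$ of the source correlations. For adversarial noise it is $O(\sqrt{\kappa S})$, and the exponent of $\kappa$ is optimal unless ${\rm P}={\rm NP}$. For Gaussian noise, under the noise condition used in the stability theory of MUSIC and ESPRIT, it is polynomial in $S$ and $\kappa$, up to logarithms. Once the sources are resolvable with a polynomial margin, the dependence on $S$ disappears: each source is located essentially as well as if the others were known. As an application, we obtain the optimal super-resolution rate, up to logarithms, for clumps in any dimension, even on random arrays whose number of sensors is logarithmic in the aperture.
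\end{abstract}

\section{Introduction}

\subsection{Problem formulation and motivation}

An array of $M$ sensors responds to a unit source at $\theta$ with a known steering vector $\phi(\theta)\in\C^M$. Sources at $\Omega=\{\omega_1,\dots,\omega_S\}$ produce the snapshots
\begin{equation}
y_\ell=\Phi x_\ell+e_\ell,\qquad \ell=1,\dots,L,\qquad \Phi:=[\phi(\omega_1)\ \cdots\ \phi(\omega_S)],
\end{equation}
where $x_\ell\in\C^S$ holds the unknown amplitudes and $e_\ell$ is noise. The task is to estimate $\Omega$.

Li, Zhu, Gao and Liao \cite{LZGL} asked how the accuracy of MUSIC \cite{Schmidt} and ESPRIT \cite{RK} depends on the noise, the snapshots, the amplitudes and the support, and whether another method could do better. They treated a uniform linear array and supports made of separated clumps. Many arrays are planar, thinned or curved, or are known only from a calibration table, and sources need not form clumps. In that generality the best attainable accuracy has no closed form. Maximum likelihood applies to every geometry, but on a grid of $N$ points it calls for a search over $\binom NS$ supports, and heuristics such as alternating projection \cite{ZW} are only guaranteed to converge locally. This leads to the question addressed here:

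\begin{center}
\emph{Can a polynomial-time method come close to the best possible accuracy on every array and for every support?}
\end{center}

With one snapshot the answer is negative, because the problem contains sparse approximation, which is NP-hard \cite{Natarajan}. We show that it is positive for multiple snapshots of sources that are not coherent.

\subsection{Main results}

Let $X$ be the amplitude covariance matrix, $\kappa$ its condition number after the best diagonal scaling, and $\sigma^2$ the $S$-th eigenvalue of $\Phi X\Phi^*$. Uncorrelated sources have $\kappa=1$, whatever their powers. For a candidate support $T$, let $r(T)$ be the root mean square distance from the noiseless snapshots to the span of the steering vectors of $T$. No procedure can rule out a support whose $r(T)$ is below the noise level (Proposition \ref{prop:lower}). An upper bound on $r(\hO)$ is therefore an optimality statement for all loss functions at once.

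\begin{enumerate}[(a)]
\item For arbitrary noise, one semidefinite program and one column selection step return $S$ locations with
\[
r(\hO)\le 8\sqrt{\kappa S}\times{\rm Noise}
\]
(Theorem \ref{thm:det}). There is no condition on the array, the separation or the noise level. The factor $\sqrt\kappa$ cannot be replaced by a smaller power unless ${\rm P}={\rm NP}$ (Theorem \ref{thm:hard}).

\item For white Gaussian noise of variance $\nu^2$, a polynomial-time estimator satisfies
\[
r(\hO)\le\sqrt\Lambda\,\frac{\nu}{\sqrt L}\sqrt{1+\frac{\nu^2}{\sigma^2}},
\]
where $\Lambda$ is $\kappa^4S^4$ times two logarithms (Theorem \ref{thm:gauss}). No power of $M$ appears. Under the noise assumption of \cite{LZGL}, the estimator is instance optimal up to a factor $O(\Lambda)$ in the signal-to-noise ratio.

\item If the sources are resolvable with a margin polynomial in $\Lambda$, a refinement step removes the dependence on $S$ (Theorem \ref{thm:local}). Under the same noise assumption, each source is located as well as by an oracle that knows all the other locations, up to a factor $O(\sqrt{\kappa\log N})$ in the noise level.

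\item For clumps of at most $\lambda$ sources in any dimension and an array of aperture $m$, the support error is of order $\SRF^{\lambda-1}\nu/(m\sqrt{ML})$ up to logarithms, where $\SRF$ is the super-resolution factor (Theorem \ref{thm:clumps}). This rate is optimal. It holds for the uniform array and for a random array of $O(\log m)$ sensors.
\end{enumerate}

\subsection{Comparison and connection to other works}

The large-sample variance of MUSIC and the Cram\'er-Rao bound are known for general arrays \cite{SN}. These formulas are local and do not say how many snapshots are needed before they apply. Nonasymptotic bounds for ESPRIT on a uniform linear array were given in \cite{LZGL,Yang}. Huang and Liu \cite{HL} recently obtained the order $\SRF^{\lambda-1}\nu/\sqrt L$ of \cite{LZGL} under a weaker snapshot condition. That order exceeds the Cram\'er-Rao bound of \cite{LZGL} by a factor $M^{3/2}$. Theorem \ref{thm:clumps} removes this factor, at the price of logarithms and a dependence on $\kappa$.

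For a single snapshot, minimax rates for clustered sources were found in \cite{LL,BGY}. Optimal rates for well-separated sources were obtained for ESPRIT in \cite{DELZ}, and for multidimensional Gradient-MUSIC in \cite{FL}. Coarray methods for specially designed sparse arrays are analyzed in \cite{SHRP}; they allow $S>M$, which we do not. All of these results use some form of shift invariance.

For a general dictionary, our problem is known as joint sparse recovery. Without noise, MUSIC solves it when $X$ is invertible and any $S+1$ atoms are independent \cite{FB,DE}. The noisy guarantees known to us assume small coherence or a restricted isometry \cite{TGS,LBJ,KWNS}, or degrade with the smallest singular values of subdictionaries \cite{Natarajan,DK,ABFMRZ}. Such conditions fail in super-resolution. To our knowledge, Theorems \ref{thm:det} and \ref{thm:gauss} are the first polynomial-time guarantees for a support estimate of size exactly $S$ in which the conditioning of the dictionary costs no more than the statistical lower bound requires, up to the factors above.

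Several ingredients are borrowed. The benchmark is a local modulus of continuity in the sense of \cite{DL,CL}. The semidefinite constraint is familiar from covariance fitting and atomic norm methods \cite{SBL,YX}, and the MUSIC spectrum was used as a penalty weight in \cite{ZLZW}. The rounding step is volume sampling \cite{DRVW,DR}. The screening step is the order recursive matching pursuit of \cite{CREK}, and we split the data by adding noise as in \cite{LDWR}. The new observation is that, in the analysis of both the convex and the greedy step, the conditioning of the amplitudes can replace that of the dictionary.

\subsection{Organization}

Section \ref{sec:assump} states the model and the lower bound. Sections \ref{sec:det} and \ref{sec:gauss} treat arbitrary and Gaussian noise. Section \ref{sec:clumps} derives explicit super-resolution rates, and Section \ref{sec:hard} gives the computational lower bound. The proofs are collected in Section \ref{sec:proofs}.

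\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_2$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms. Singular values $\sigma_k$ and eigenvalues $\lambda_k$ are listed in decreasing order, and $A^\dagger$ is the pseudoinverse. For a set $T$ of locations, $\Phi(T)$ has columns $\phi(\theta)$, $\theta\in T$. Its range is $\spn T$, the orthogonal projection onto that range is $P_T$, and $P_T^\perp=I-P_T$. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants unless we say otherwise. For matrices, $O(\cdot)$ refers to the spectral norm.

\section{Assumptions and the local lower bound}\label{sec:assump}

Following \cite{LZGL}, let $X_L$, $Y_L$, $E_L$ be the matrices with columns $x_\ell/\sqrt L$, $y_\ell/\sqrt L$, $e_\ell/\sqrt L$. Put $X:=X_LX_L^*$ and $\sigma:=\sigma_S(\Phi X_L)$. The amplitudes are deterministic.

\begin{assumption}\label{as:main}
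The search set $\Theta$ has $N$ points, and $\phi\colon\Theta\to\C^M$ is an arbitrary known map. The support $\Omega\subseteq\Theta$ has known cardinality $S\ge2$, the matrix $\Phi$ has rank $S$, and $X$ is positive definite.
\end{assumption}

\begin{definition}
We denote by $\kappa$ the least number such that $D\preceq X\preceq\kappa D$ for some positive diagonal matrix $D$.
\end{definition}

Thus $\kappa$ is at most the condition number of the source correlation matrix. It does not involve $\Phi$, and our algorithms do not need to know it.

\begin{assumption}\label{as:gauss}
The data are $Y_L=(\Phi+\Phi')X_L+E_L$. The entries of $e_1,\dots,e_L$ are independent $CN(0,\nu^2)$ variables with $\nu>0$ known, and the mismatch $\Phi'$ satisfies $\|\Phi'X_L\|_F\le\nu/\sqrt L$.
\end{assumption}

The mismatch accounts for sources off the grid. One takes $\Theta$ fine enough and lets $\Omega$ be the rounded support. For a Lipschitz array response on a cube of fixed dimension, $N$ is then polynomial in the Lipschitz constant, $L$ and the signal-to-noise ratio. Our error bounds depend on $N$ only through $\log N$.

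By polynomial time we mean polynomial in $N$, $M$ and $L$, with an exponent independent of $S$. As usual, we count an eigendecomposition or a semidefinite program of polynomial size as a polynomial-time step.

\begin{definition}
The \emph{residual} of $T\subseteq\Theta$ is $r(T):=\|P_T^\perp\Phi X_L\|_F$. Given a pseudometric $\varrho$ on the $S$-element subsets of $\Theta$, the \emph{local modulus} is
\[
\mm(t):=\max\{\varrho(T,\Omega):\ |T|=S,\ r(T)\le t\}.
\]
\end{definition}

The main examples of $\varrho$ are the matching distance and the zero-one loss of exact recovery. The following standard two-point argument shows that $\mm$ limits every estimator, biased or not.

\begin{proposition}\label{prop:lower}
For $T\subseteq\Theta$, compare the true instance with the instance that has support $T$ and amplitudes $\Phi(T)^\dagger\Phi X_L$.
\begin{enumerate}[(a)]
\item If $r(T)\le t$, the two instances can produce the same data with $\|E_L\|_F\le t$. Hence, for a suitable $T$, every estimator has error at least $\mm(t)/2$ on one of them.
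\item If the noise is Gaussian and $r(T)\le\nu/(2\sqrt L)$, every test between the two instances errs with probability at least $1/4$ on one of them. Hence, for a suitable $T$, every estimator has error at least $\frac12\mm(\nu/(2\sqrt L))$ with probability at least $1/4$ on one of them.
\end{enumerate}
\end{proposition}

As in the deterministic Cram\'er-Rao bound, the amplitudes of the competing instance are unrestricted.

\section{Stability under arbitrary noise}\label{sec:det}

MUSIC selects the $S$ lowest local minima of the noise-space correlation. In an unresolved cluster these minima can merge, and the selected steering vectors need not span anything close to the signal space. We use the same function as a cost instead. Let $\Psi:=\Phi(\Theta)\in\C^{M\times N}$.

\begin{alg}[\Fit]
The input is a matrix $\hF$ with $M$ rows and rank at most $S$. Let $\widehat P$ be the orthogonal projection onto its range.
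\begin{enumerate}
\item Find a feasible point of the semidefinite program
\begin{equation}\label{eq:sdp}
\text{minimize}\quad\sum_{\theta\in\Theta}p_\theta\|(I-\widehat P)\phi(\theta)\|^2+\|\hF-\Psi B\|_F^2
\qquad\text{subject to}\quad
\begin{bmatrix}\diag(p)&B\\B^*&I\end{bmatrix}\succeq0
\end{equation}
whose value is at most twice the infimum.
\item Output the $S$ locations selected by derandomized volume sampling (Lemma \ref{lem:vol}) from the columns of $\Psi\diag(p)^{1/2}$.
\end{enumerate}
\end{alg}

The constraint says that $BB^*\preceq\diag(p)$. If the infimum is zero, it is attained, since the steering vectors lying in the range of $\hF$ then span that range. An additive tolerance of the order of the squared noise level would only change the constants below.

\begin{theorem}\label{thm:det}
Under Assumption \ref{as:main}, let $Y_L=\Phi X_L+E_L$ with $E_L$ arbitrary. Let $\hO$ be the output of \Fit\ on a best rank-$S$ approximation of $Y_L$. Then
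\[
r(\hO)\le8\sqrt{\kappa S}\,\|E_L\|_F.
\]
Consequently $\varrho(\hO,\Omega)\le\mm\big(8\sqrt{\kappa S}\,\|E_L\|_F\big)$ for every $\varrho$.
\end{theorem}

The solution $p$ of \eqref{eq:sdp} need not be sparse. What matters is that the weighted dictionary $\Psi\diag(p)^{1/2}$ dominates the signal and is close to a matrix of rank $S$. Volume sampling finds $S$ good columns in any such matrix, however ill-conditioned it is.

\section{Stability under Gaussian noise}\label{sec:gauss}

Gaussian noise has $\|E_L\|_F\approx\nu\sqrt M$, while Proposition \ref{prop:lower}(b) involves only $\nu/\sqrt L$. To close this gap, we reduce both the sensor dimension and the snapshot dimension before calling \Fit.

\subsection{The estimator}

\begin{alg}[\Screen]
The inputs are a Hermitian matrix $\Gamma\in\C^{M\times M}$ and a nondecreasing function $h\ge1$. Start from $T=\emptyset$.
\begin{enumerate}
\item Among the $\theta$ with $P_T^\perp\phi(\theta)\ne0$, maximize $u_\theta^*\Gamma u_\theta$, where $u_\theta:=P_T^\perp\phi(\theta)/\|P_T^\perp\phi(\theta)\|$. If there is such a $\theta$ and the maximum exceeds $6h(|T|+1)$, add a maximizer to $T$ and repeat.
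\item Output $\bar h:=h(|T|+1)$ and the matrix $\hF\in\C^{M\times S}$ with columns $\max(\lambda_i,0)^{1/2}v_i$, where $(\lambda_i,v_i)$ are the $S$ leading eigenpairs of $P_T\Gamma P_T$.
\end{enumerate}
\end{alg}

Fix $\delta\in(0,1/2]$. With a sufficiently large absolute constant $c_0$, put
\[
d(k):=(k+S)\log(N/\delta),\qquad h_1(k):=c_0\big(\sqrt{Ld(k)}+d(k)\big),\qquad h_2(k):=c_0d(k).
\]

\begin{alg}\label{alg:main}
The inputs are $Y_L$, $S$, $\nu$ and $\delta$.
\begin{enumerate}
\item \emph{Split.} Draw independent $M\times L$ matrices $Z_1,Z_2,Z_3$ with i.i.d.\ $CN(0,1)$ entries. For $i=1,2,3$, set
\[
Y_i:=\frac{\sqrt L}{\sqrt3\,\nu}Y_L+Z_i-\frac{Z_1+Z_2+Z_3}{3}.
\]
\item \emph{Screen.} Let $\Gamma:=Y_1Y_1^*-LI$, $(\hF,\bar h):=\Screen(\Gamma,h_1)$ and $\mu:=\sigma_S(\hF)^2$.
\item \emph{Compress.} If $\mu\ge2\bar h$, let $J:=\hF(\hF^*\hF)^{-1}$ and $Y':=(1+L/\mu)^{-1/2}\,Y_2Y_1^*J$, and replace $\hF$ by the matrix returned by $\Screen(Y'Y'^*,h_2)$.
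\item \emph{Fit.} Output $\hO=\{\widehat\omega_1,\dots,\widehat\omega_S\}:=\Fit(\hF)$.
\item \emph{Refine.} For each $j$, let $z_j:=Y_3Y_1^*(P_{\hO}\Gamma P_{\hO})^\dagger\phi(\widehat\omega_j)$. Output also a location $\widetilde\omega_j$ that minimizes
\[
\min_{\alpha\in\C}\big\|P^\perp_{\hO\setminus\{\widehat\omega_j\}}\big(z_j-\alpha\phi(\theta)\big)\big\|\qquad\text{over }\theta\in\Theta.
\]
\end{enumerate}
\end{alg}

\subsection{Instance optimality}

Let $\SNR:=L\|\Phi X_L\|_F^2/\nu^2$. With a sufficiently large absolute constant $C_0$, define
\[
\tau:=\frac{\nu}{\sqrt L}\sqrt{1+\frac{\nu^2}{\sigma^2}},\qquad
\Lambda:=C_0\,\kappa^4S^4\log(N/\delta)\log(2+\SNR).
\]

\begin{theorem}\label{thm:gauss}
Under Assumptions \ref{as:main} and \ref{as:gauss}, with probability at least $1-\delta$, the set $\hO$ of Algorithm \ref{alg:main} satisfies
\[
r(\hO)\le\sqrt\Lambda\,\tau.
\]
In particular, if $\nu\le\sigma$, then $\varrho(\hO,\Omega)\le\mm\big(\sqrt{2\Lambda}\,\nu/\sqrt L\big)$ for every $\varrho$.
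\end{theorem}

The condition $\nu\le\sigma$ follows from the standing assumption $\nu\le\sigma_S(\Phi)\sqrt{\lambda_S(X)}$ of \cite{LZGL}. Under it, the error of $\hO$ is at most twice the lower bound of Proposition \ref{prop:lower}(b) for the same array, support and amplitudes, at noise level $\sqrt{8\Lambda}\,\nu$. The theorem requires neither a minimum number of snapshots beyond $L\ge S$ nor that the sources be resolvable.

\subsection{Source-by-source accuracy}

\begin{definition}
The sources are \emph{resolvable at level $t$} if $\Theta$ can be partitioned into $S$ cells so that every $T$ with $|T|\le S$ and $r(T)\le t$ meets every cell.
\end{definition}

Each cell then contains exactly one source. If the property fails at level $\nu/(2\sqrt L)$ for a given partition, then by Proposition \ref{prop:lower} no method can reliably exclude a support that leaves one of its cells empty. The cost of moving only source $j$ to $\theta$ is
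\[
r_j(\theta):=r\big((\Omega\setminus\{\omega_j\})\cup\{\theta\}\big).
\]

\begin{theorem}\label{thm:local}
Under Assumptions \ref{as:main} and \ref{as:gauss}, suppose that the sources are resolvable at level $\Lambda^2\tau$. With probability at least $1-\delta$, the refined locations of Algorithm \ref{alg:main} can be ordered so that, for every $j$, $\widetilde\omega_j$ lies in the cell of $\omega_j$ and
\[
r_j(\widetilde\omega_j)\lesssim\tau\sqrt{X_{jj}(X^{-1})_{jj}\log(N/\delta)}\le\tau\sqrt{\kappa\log(N/\delta)}.
\]
\end{theorem}

By Proposition \ref{prop:lower}(b), a location with $r_j(\theta)\le\nu/(2\sqrt L)$ cannot be told apart from $\omega_j$ even if the other $S-1$ locations are revealed. So for $\nu\le\sigma$ and bounded $\kappa$, only a logarithm separates the estimator from this oracle, however large $S$ is.

\begin{remark}
If $\phi$ is a smooth curve, then $r_j(\theta)=X_{jj}^{1/2}\|P_\Omega^\perp\phi'(\omega_j)\|\,|\theta-\omega_j|$ to first order. To that order, and for $\nu\le\sigma$, Theorem \ref{thm:local} bounds the squared error by a logarithm times $\nu^2(X^{-1})_{jj}/(L\|P_\Omega^\perp\phi'(\omega_j)\|^2)$. Up to a constant, this is the leading term of the large-sample variance of MUSIC in \cite{SN}.
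\end{remark}

\section{Super-resolution on uniform and thinned arrays}\label{sec:clumps}

Let $\Theta\subset\T^n$, and let $|\cdot|$ be the $\ell^\infty$ distance on the torus. Place sensors at $\xi_1,\dots,\xi_M\in\{0,\dots,m-1\}^n$ with $m\ge2S$, and let $\phi(\theta):=(e^{-2\pi i\xi_k\cdot\theta})_{k=1}^M$. The \emph{uniform array} uses each of the $m^n$ positions once. A \emph{thinned array} draws $M\ge C_{S,n}\log m$ positions independently and uniformly.

\begin{assumption}\label{as:clumps}
The support is a union of clumps with at most $\lambda$ points each. Different clumps are at distance at least $1/m$, and distinct sources are at distance at least $\Delta$, where $\Delta\le1/m$. We set $\SRF:=1/(m\Delta)$.
\end{assumption}

The shape of each clump is arbitrary. The matching distance is $\md(\hO,\Omega):=\min_\pi\max_j|\widehat\omega_{\pi(j)}-\omega_j|$, where $\pi$ ranges over permutations.

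\begin{theorem}\label{thm:clumps}
There are constants $c,C>0$ depending only on $S$ and $n$ such that the following holds for the uniform array and, with probability at least $1-1/m$, for a thinned array. For every instance satisfying Assumptions \ref{as:main}, \ref{as:gauss} and \ref{as:clumps}, put
\[
\zeta:=\frac{\nu^2\,\SRF^{2\lambda-2}}{M\lambda_S(X)},\qquad
\epsilon_*:=\frac1m\sqrt{\frac{\Lambda\,\zeta(1+\zeta)}{L}}.
\]
If $\epsilon_*\le c\Delta$, then $\md(\hO,\Omega)\le C\epsilon_*$ with probability at least $1-\delta$.
\end{theorem}

\begin{remark}
For $\zeta\lesssim1$ this rate is optimal on every array of aperture $m$, up to $\sqrt\Lambda$ and constants, when $\Theta$ is fine enough and the source powers are comparable. Take a clump of $\lambda$ points spaced by $\Delta$ along a coordinate axis. Move an end point $\omega_j$ outward by $\eta\le\Delta/2$, to $\theta$. The remainder formula for Lagrange interpolation of $\phi$ at the $\lambda$ resulting nodes gives
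\[
r_j(\theta)\le(2\pi)^\lambda\sqrt{MX_{jj}}\;m\eta\;\SRF^{1-\lambda}.
\]
By Proposition \ref{prop:lower}(b), shifts of order $\min\{\Delta,\ \SRF^{\lambda-1}\nu/(m\sqrt{MLX_{jj}})\}$ are undetectable. For the uniform linear array, $m=M$ and $\epsilon_*^2$ has the factor $M^{-3}$ of the Cram\'er-Rao bound in \cite{LZGL}.
\end{remark}

\section{Computational lower bound}\label{sec:hard}

The lower bound of Section \ref{sec:assump} does not involve $\kappa$, and exhaustive search achieves $r(\hO)\le2\|E_L\|_F$ for all amplitudes. The factor $\sqrt\kappa$ in Theorem \ref{thm:det} is the cost of polynomial running time.

\begin{theorem}\label{thm:hard}
Let $0<\gamma\le1/2$ and let $f$ be any function. Suppose that a polynomial-time algorithm, given rational $\phi$, $Y_L$ and $S$, returns an $S$-element set with
\[
r(\hO)\le f(S,N,M,L)\,\kappa^{1/2-\gamma}\|E_L\|_F
\]
whenever Assumption \ref{as:main} holds and $Y_L=\Phi X_L+E_L$. Then ${\rm P}={\rm NP}$.
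\end{theorem}

\section{Conclusion and discussion}

With multiple snapshots of noncoherent sources, the geometry of the array and of the support determines how accurately the sources can be located. It is not an obstacle to approaching that accuracy in polynomial time. The problem of finding explicit rates for a new array is thereby reduced to estimating the modulus $\mm$, as in Section \ref{sec:clumps}.

Some questions remain. We have not optimized the powers of $S$ and $\kappa$ in $\Lambda$ or the margin in Theorem \ref{thm:local}, and we have not shown that the factor $\sqrt S$ in Theorem \ref{thm:det} is necessary. Theorem \ref{thm:gauss} holds at every noise level, but we have matched it with a lower bound only for $\nu\lesssim\sigma$. Finally, \eqref{eq:sdp} is much more expensive than MUSIC, and we have not studied its practical performance.

\section{Proofs}\label{sec:proofs}

Call $(A,W)$ a \emph{$\kappa$-pair} if $A=[a_1\ \cdots\ a_S]$ is $\Phi$ times a positive diagonal matrix and $W$ has $S$ rows with $I\preceq WW^*\preceq\kappa I$. For example, $(\Phi D^{1/2},D^{-1/2}X_L)$ is a $\kappa$-pair with product $\Phi X_L$. For every $\kappa$-pair and every orthogonal projection $P$,
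\begin{equation}\label{eq:key}
\|PA\|_F^2\le\|PAW\|_F^2\le\kappa\|PA\|_F^2.
\end{equation}
Thus a subspace that nearly contains the mixture nearly contains each source. This fact takes the place of all geometric assumptions.

\subsection{Proof of Proposition \ref{prop:lower}}

The two noiseless data matrices differ by $P_T^\perp\Phi X_L$, whose norm is $r(T)$. This gives the first claim in (a). Under Gaussian noise, the Kullback-Leibler divergence between the two laws is $Lr(T)^2/\nu^2\le1/4$. By Pinsker's inequality their total variation distance is less than $1/2$, so the two error probabilities of any test sum to more than $1/2$. The claims about estimators follow from the triangle inequality, with $T$ attaining the maximum that defines $\mm$. \qed

\subsection{Preparation and proof of Theorem \ref{thm:det}}

The next lemma is from \cite{DRVW,DR}, where it is stated for real matrices. We include the argument to cover complex ones.

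\begin{lemma}\label{lem:vol}
Given a complex matrix $Z$ with $N\ge S$ columns, one can find $S$ columns in polynomial time such that the projection $P$ onto their span satisfies
\[
\|(I-P)Z\|_F^2\le(S+1)\sum_{i>S}\sigma_i(Z)^2.
\]
\end{lemma}

\begin{proof}
If the rank is at most $S$, choose $S$ columns that span the range. Otherwise draw an $S$-element set $T$ of columns with probability proportional to $\det(Z_T^*Z_T)$. Adding a column to $T$ multiplies this determinant by the squared distance of that column from the range of $Z_T$. Hence the mean of $\|(I-P)Z\|_F^2$ is $(S+1)\mathsf e_{S+1}/\mathsf e_S$, where $\mathsf e_k$ is the $k$-th elementary symmetric function of the numbers $\sigma_i(Z)^2$. Every monomial of $\mathsf e_{S+1}$ contains an index larger than $S$, so $\mathsf e_{S+1}\le\mathsf e_S\sum_{i>S}\sigma_i(Z)^2$.

Conditionally on $T\supseteq T_0$, the mean has the same form, with $S-|T_0|$ in place of $S$ and with the columns of $T_0$ projected out of $Z$. It can be read off a characteristic polynomial. So the columns can be chosen one at a time without increasing the conditional mean.
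\end{proof}

\begin{lemma}\label{lem:fit}
Let $(A,W)$ be a $\kappa$-pair, and let $\hF$ have rank at most $S$ with $\|\hF-AW\|_F\le\epsilon$. Then $T=\Fit(\hF)$ satisfies $\|P_T^\perp AW\|_F\le4\sqrt{\kappa S}\,\epsilon$.
\end{lemma}

\begin{proof}
Write $a_j=\alpha_j\phi(\omega_j)$. Let $p_{\omega_j}=\kappa\alpha_j^2$, let row $\omega_j$ of $B$ be $\alpha_j$ times row $j$ of $W$, and set all other entries to zero. Then $BB^*\preceq\diag(p)$ and $\Psi B=AW$. Since $(I-\widehat P)\hF=0$, inequality \eqref{eq:key} bounds the value of this point by
\[
\kappa\|(I-\widehat P)A\|_F^2+\epsilon^2\le\kappa\|(I-\widehat P)(AW-\hF)\|_F^2+\epsilon^2\le2\kappa\epsilon^2.
\]

Now let $(p,B)$ be the point chosen by the algorithm. Put $Z:=\Psi\diag(p)^{1/2}$, $v_1:=\|(I-\widehat P)Z\|_F$ and $v_2:=\|\hF-\Psi B\|_F$. Then $v_1^2+v_2^2\le4\kappa\epsilon^2$. As $\widehat P$ has rank at most $S$, we have $\sum_{i>S}\sigma_i(Z)^2\le v_1^2$. The constraint gives $\Psi BB^*\Psi^*\preceq ZZ^*$, so by Lemma \ref{lem:vol},
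\[
\|P_T^\perp\Psi B\|_F\le\|P_T^\perp Z\|_F\le\sqrt{S+1}\,v_1.
\]
Therefore
\[
\|P_T^\perp AW\|_F\le\epsilon+v_2+\sqrt{S+1}\,v_1\le\epsilon+2\sqrt{\kappa(S+2)}\,\epsilon\le4\sqrt{\kappa S}\,\epsilon,
\]
where the last step uses $S\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Since $\Phi X_L$ has rank $S$, a best rank-$S$ approximation $\hF$ satisfies $\|\hF-Y_L\|_F\le\|E_L\|_F$. Apply Lemma \ref{lem:fit} with $AW=\Phi X_L$ and $\epsilon=2\|E_L\|_F$.
\end{proof}

\subsection{Preparation and proof of Theorem \ref{thm:gauss}}\label{sec:pfgauss}

We need one matrix inequality. For $F_1,F_2\in\C^{M\times S}$ and $\Sigma_i:=F_iF_i^*$,
\begin{equation}\label{eq:PS}
\min_{U\text{ unitary}}\|F_1-F_2U\|_F^2\le\|\Sigma_1^{1/2}-\Sigma_2^{1/2}\|_F^2\le\|\Sigma_1-\Sigma_2\|_*.
\end{equation}
The minimum equals $\tr\Sigma_1+\tr\Sigma_2-2\|F_2^*F_1\|_*$, and $\|F_2^*F_1\|_*=\|\Sigma_2^{1/2}\Sigma_1^{1/2}\|_*\ge\tr(\Sigma_2^{1/2}\Sigma_1^{1/2})$. This gives the first inequality. The second is the Powers-St{\o}rmer inequality \cite{PS}.

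\begin{lemma}\label{lem:screen}
Let $(A,W)$ be a $\kappa$-pair with $W$ square, and let $F=AW$. Suppose that $\Gamma=(F+G)(F+G)^*+\Xi$, where
\begin{equation}\label{eq:restr}
\|P_TG\|_2^2\le h(|T|)\quad\text{and}\quad\|P_T\Xi P_T\|_2\le h(|T|)\qquad\text{for all }T\subseteq\Theta.
\end{equation}
Then $\Screen(\Gamma,h)$ selects at most $1+11\kappa S\log(1+\|F\|_F^2)$ locations. Its output satisfies $\|\hF-FU\|_F\le7\sqrt{\kappa S\bar h}$ for some unitary $U$, and
\[
\|P^\perp_{\Fit(\hF)}F\|_F\le28\,\kappa S\sqrt{\bar h}.
\]
\end{lemma}

\begin{proof}
Consider a step with current set $T$. Write $\rho:=\|P_T^\perp F\|_F$ and $h:=h(|T|+1)$, and let $\gamma$ be the maximum computed in this step. If there is no candidate, then $\rho=0$. Each $u_\theta$ lies in $\spn(T\cup\{\theta\})$, so \eqref{eq:restr} gives
\begin{equation}\label{eq:gain}
\tfrac12\|F^*u_\theta\|^2-2h\le u_\theta^*\Gamma u_\theta\le2\|F^*u_\theta\|^2+3h.
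\end{equation}
If $\rho>0$, then by \eqref{eq:key} some $j$ has $\|P_T^\perp a_j\|^2\ge\rho^2/(\kappa S)$. Since $FF^*\succeq a_ja_j^*$,
\[
\|F^*u_{\omega_j}\|^2\ge|a_j^*u_{\omega_j}|^2=\|P_T^\perp a_j\|^2.
\]
It follows that $\gamma\ge\rho^2/(2\kappa S)-2h$. In particular, $\rho^2\le16\kappa S\bar h$ when the loop stops.

If the loop continues, then $\gamma>6h$, and so $\rho^2/(2\kappa S)\le4\gamma/3$. Adding the maximizer $\theta$ decreases $\rho^2$ by $\|F^*u_\theta\|^2$. By \eqref{eq:gain}, this decrease is at least
\[
\frac{\gamma-3h}2\ge\frac\gamma4\ge\max\Big\{1,\frac{\rho^2}{11\kappa S}\Big\}.
\]
So just before the $k$-th addition we have $1\le\rho^2\le\|F\|_F^2\,e^{-(k-1)/(11\kappa S)}$. This bounds the number of additions.

For the final $T$, put $F_1:=P_T(F+G)$. Since $G$ has $S$ columns, $\|F_1-F\|_F\le4\sqrt{\kappa S\bar h}+\sqrt{S\bar h}$. The matrix $P_T\Gamma P_T$ is within $\bar h$ of $F_1F_1^*$ in spectral norm. By Weyl's inequalities, the eigenvalues discarded in forming $\hF$ have modulus at most $\bar h$. Hence $\hF\hF^*-F_1F_1^*$ has spectral norm at most $2\bar h$ and rank at most $2S$. By \eqref{eq:PS}, $\|\hF-F_1U\|_F\le2\sqrt{S\bar h}$ for some unitary $U$, which proves the bound on $\hF$. The last claim is Lemma \ref{lem:fit} for the $\kappa$-pair $(A,WU)$.
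\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
\emph{Step 1: normalization.} A covariance computation shows that
\[
Y_i=(F+F_e)Q^*+E_i,\qquad i=1,2,3,
\]
where $E_1,E_2,E_3$ are independent with i.i.d.\ $CN(0,1)$ entries. Here $Q\in\C^{L\times S}$ has orthonormal columns spanning the range of $X_L^*$. The matrices $F$ and $F_e$ are $\Phi X_LQ$ and $\Phi'X_LQ$ multiplied by $\sqrt L/(\sqrt3\nu)$. We have $F=AW$ for a $\kappa$-pair with $W=D^{-1/2}X_LQ$ square. Also $\|F_e\|_F\le1$ and $\|F\|_F^2\le\SNR$.

Let $\rho(T):=\|P_T^\perp F\|_F$, $\sigma_*:=\sigma_S(F)$ and $s$ be the quantities $r(T)$, $\sigma$ and $\tau$ multiplied by the same factor. Then
\begin{equation}\label{eq:s}
1+L/\sigma_*^2=1+3\nu^2/\sigma^2\le9s^2,
\end{equation}
and we must show that $\rho(\hO)\le\sqrt\Lambda\,s$.

\emph{Step 2: concentration.} Complete $Q$ to a unitary matrix $[Q\ Q_\perp]$. Then $Y_1Q=F+G$ and $\Gamma=(F+G)(F+G)^*+\Xi$, with
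\[
G:=F_e+E_1Q,\qquad\Xi:=E_1Q_\perp Q_\perp^*E_1^*-LI.
\]
A $k\times l$ matrix $E$ with i.i.d.\ $CN(0,1)$ entries satisfies $\|EE^*-lI\|_2\lesssim\sqrt{l(k+t)}+k+t$ with probability at least $1-2e^{-t}$. This is \cite[Theorem 4.6.1]{Vershynin}, whose net argument also covers complex entries.

Apply it with $t=2d(|T|)$ to $E_1Q$ and $E_1Q_\perp$, projected onto $\spn T$. Take a union bound over the at most $N^k$ sets of each size $k$. For $c_0$ large enough, with probability at least $1-\delta/3$,
\begin{equation}\label{eq:event}
\|P_TG\|_2^2\le h_2(|T|),\qquad\|P_T\Xi P_T\|_2\le h_1(|T|)\qquad\text{for all }T\subseteq\Theta.
\end{equation}
We work on this event. Lemma \ref{lem:screen} applies to the first call of \Screen. With
\[
\bar d:=\kappa S\log(2+\SNR)\log(N/\delta),
\]
it shows that $\bar h=h_1(k)$ for some $k$ with $d(k)\lesssim\bar d$. It also gives $\sigma_*\le\sqrt\mu+7\sqrt{\kappa S\bar h}$, so that
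\begin{equation}\label{eq:mu}
\sigma_*^2\lesssim\kappa S\max\{\mu,2\bar h\}.
\end{equation}

\emph{Step 3: the case $\mu<2\bar h$.} If $L\le d(k)$, then $\bar h\lesssim d(k)$. Otherwise $\bar h^2\lesssim Ld(k)$. In both cases $\bar h\lesssim\bar d\,(1+L/\bar h)$, and Lemma \ref{lem:screen} yields
\begin{equation}\label{eq:case1}
\rho(\hO)^2\lesssim\kappa^2S^2\,\bar d\,(1+L/\bar h).
\end{equation}

\emph{Step 4: the case $\mu\ge2\bar h$.} The columns of $J$ lie in the span of the screened set. They satisfy $J^*\Gamma J=I$ and $\|J\|_2^2=1/\mu$. For the square matrix $H_0:=(F+G)^*J$, we get $H_0^*H_0=I-J^*\Xi J$. Since $\|J^*\Xi J\|_2\le\bar h/\mu\le1/2$,
\[
\tfrac12I\preceq H_0H_0^*\preceq\tfrac32I.
\]
Put $s_0^2:=1+L/\mu$. Then $Y'=F'+G'$, where
\[
F':=FH_0/s_0,\qquad G':=(F_eH_0+E_2Y_1^*J)/s_0.
\]
The matrix $F'$ is the product of the $3\kappa$-pair $\big(A/(\sqrt2s_0),\sqrt2\,WH_0\big)$, and $\|F'\|_F^2\le\frac32\SNR$.

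Moreover, $(Y_1^*J)^*(Y_1^*J)=I+LJ^*J\preceq s_0^2I$. So, given $Y_1$, the matrix $E_2Y_1^*J/s_0$ is distributed as a standard Gaussian $M\times S$ matrix times a contraction. As in Step 2, with conditional probability at least $1-\delta/3$, we have $\|P_TG'\|_2^2\le h_2(|T|)$ for all $T$.

Lemma \ref{lem:screen}, applied to $Y'Y'^*$ with $\Xi=0$, now gives $\|P_{\hO}^\perp F'\|_F^2\lesssim\kappa^2S^2\bar d$. Since $\rho(\hO)\le\sqrt2\,s_0\|P_{\hO}^\perp F'\|_F$,
\begin{equation}\label{eq:case2}
\rho(\hO)^2\lesssim\kappa^2S^2\,\bar d\,(1+L/\mu).
\end{equation}

Combining \eqref{eq:case1} or \eqref{eq:case2} with \eqref{eq:mu} and \eqref{eq:s}, we obtain $\rho(\hO)^2\lesssim\kappa^3S^3\bar d\,s^2$. This is at most $\Lambda s^2$ for $C_0$ large enough. The events used have joint probability at least $1-2\delta/3$ and do not involve $Y_3$.
\end{proof}

\subsection{Preparation and proof of Theorem \ref{thm:local}}

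We keep the notation of Section \ref{sec:pfgauss}, and write $\mathbf e_j$ for the coordinate vectors of $\C^S$. Put $u:=\Lambda^2s/\sqrt\kappa$. By \eqref{eq:key} and resolvability,
\begin{equation}\label{eq:cells}
|T|\le S\ \text{ and }\ \|P_T^\perp A\|_F\le u\quad\Longrightarrow\quad T\text{ has exactly one point in each cell.}
\end{equation}
Number the cells so that $\omega_j\in\Theta_j$. Taking $T=\Omega\setminus\{\omega_j\}$ shows that $a_j$ is at distance more than $u$ from the span of the other columns of $A$. The rows of $A^\dagger$ have the reciprocals of these distances as norms. Also $\sigma_*\le\sqrt\kappa\,\sigma_S(A)$. Hence
\begin{equation}\label{eq:sigA}
\sigma_S(A)\ge\max\{u/\sqrt S,\ \sigma_*/\sqrt\kappa\}.
\end{equation}

\begin{lemma}\label{lem:align}
Suppose that $|T|\le S$ and $\|P_T^\perp A\|_F\le R_1\le u/(4S^{3/2})$. Then $T=\{\theta_1,\dots,\theta_S\}$ with $\theta_j\in\Theta_j$, and the following hold.
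\begin{enumerate}[(a)]
\item $\|P_\Omega^\perp P_T\|_2\le1/2$. If $Ac+v\in\spn T$ and $v\perp\spn\Omega$, then $\|v\|\le2\|P_T^\perp Ac\|$.
\item There is a matrix $A_T$, whose $j$-th column is a nonzero multiple of $\phi(\theta_j)$, such that $A_T=A(I+K)+V$. Here $K$ has zero diagonal, $\|K\|_2\le2S^{3/2}R_1/u$, $P_\Omega V=0$ and $\|V\|_2\le4R_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim about the cells is \eqref{eq:cells}. By \eqref{eq:sigA}, $\|P_T^\perp P_\Omega\|_2\le R_1\sqrt S/u\le1/2$. So $\spn T$ has dimension $S$, and therefore $\|P_\Omega^\perp P_T\|_2=\|P_T^\perp P_\Omega\|_2$. For $v$ as in (a), this gives $\|P_T^\perp v\|\ge\|v\|/2$. Since $P_T^\perp v=-P_T^\perp Ac$, part (a) follows.

Write $\phi(\theta_j)=Ac+v$ with $v\perp\spn\Omega$. By (a), $\|v\|\le2R_1\sqrt S\|c\|_\infty$, and $c\ne0$ because $\phi(\theta_j)\ne0$. Let $k\ne j$ and $c_k\ne0$. The set $T_k:=(\Omega\setminus\{\omega_k\})\cup\{\theta_j\}$ misses $\Theta_k$, so \eqref{eq:cells} gives
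\[
u<\|P_{T_k}^\perp A\|_F=\|P_{T_k}^\perp a_k\|\le\|v\|/|c_k|.
\]
Thus $|c_k|\le(2R_1\sqrt S/u)\|c\|_\infty$ for all $k\ne j$. It follows that $|c_j|=\|c\|_\infty$, and we rescale so that $c_j=1$. Summing the squares of the off-diagonal entries bounds $\|K\|_2$. Finally, (a) gives $\|Vb\|\le2R_1\|(I+K)b\|\le4R_1\|b\|$ for every $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Condition on $Y_1$ and $Y_2$, and assume the events from the proof of Theorem \ref{thm:gauss}. Put
\[
R:=\sqrt\Lambda\,s,\qquad\epsilon:=S^{3/2}R/u,\qquad\eta:=\kappa^2\epsilon,\qquad\gamma_j:=\|W^{-1}\mathbf e_j\|\in[\kappa^{-1/2},1].
\]
Since $\Lambda\ge\kappa^3S^{3/2}$,
\begin{equation}\label{eq:eta}
\eta\le\Lambda^{-1/2}\qquad\text{and}\qquad\eta R\le s/\sqrt\kappa\le s\gamma_j.
\end{equation}
So $\eta$ is as small as we wish when $C_0$ is large. The implicit constants below do not depend on $C_0$.

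We have $\|P_{\hO}^\perp A\|_F\le\rho(\hO)\le R$, so Lemma \ref{lem:align} applies to $T=\hO$. Order $\hO$ accordingly, and let $\widehat A:=A_T$, with columns $\widehat a_j$. Rescaling $\phi(\widehat\omega_j)$ only rescales $z_j$ and does not change $\widetilde\omega_j$. We may therefore use $\widehat a_j$ in the definition of $z_j$.

\emph{Step 1: $z_j$ isolates source $j$.} Lemma \ref{lem:align}(b) gives $\sigma_S(\widehat A)\ge\sigma_S(A)/2$. With \eqref{eq:sigA},
\begin{equation}\label{eq:AA}
\widehat A^\dagger A=(I-\widehat A^\dagger V)(I+K)^{-1}=I+O(\epsilon).
\end{equation}
By \eqref{eq:event} and \eqref{eq:s}, $\|P_TG\|_2\lesssim R$ and $\|P_T\Xi P_T\|_2\lesssim R\sigma_*+R^2$. Using both bounds in \eqref{eq:sigA}, we get
\[
\|\widehat A^\dagger G\|_2\lesssim\epsilon,\qquad
\|\widehat A^\dagger\Xi\widehat A^{\dagger*}\|_2\lesssim\frac{\sqrt\kappa}{\sigma_*}\frac{\sqrt S}{u}R\sigma_*+\frac{SR^2}{u^2}\lesssim\sqrt\kappa\,\epsilon.
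\]
Consequently
\[
H:=\widehat A^\dagger(F+G)=W+O(\sqrt\kappa\,\epsilon),\qquad
\Sigma:=\widehat A^\dagger\Gamma\widehat A^{\dagger*}=WW^*+O(\kappa\epsilon).
\]
As $WW^*\succeq I$, we also have $\Sigma^{-1}=(WW^*)^{-1}+O(\kappa\epsilon)$.

Fix $j$. Since $P_T\Gamma P_T=\widehat A\Sigma\widehat A^*$, the vector $q:=(P_T\Gamma P_T)^\dagger\widehat a_j$ equals $\widehat A^{\dagger*}\Sigma^{-1}\mathbf e_j$. Hence
\[
w:=(F+G)^*q=H^*\Sigma^{-1}\mathbf e_j=W^{-1}\mathbf e_j+O(\kappa^{3/2}\epsilon),\qquad b:=Ww=\mathbf e_j+O(\eta).
\]
In particular $\|w\|\lesssim\gamma_j$. Also $q^*\Gamma q=(\Sigma^{-1})_{jj}\lesssim\gamma_j^2$ and $\|G^*q\|\lesssim\epsilon\le\gamma_j$. Because $q\in\spn T$, Lemma \ref{lem:align}(a) gives
\[
\sigma_*\|q\|/2\le\|F^*q\|\le\|w\|+\|G^*q\|\lesssim\gamma_j.
\]
It follows from \eqref{eq:s} that $\|Y_1^*q\|^2=q^*\Gamma q+L\|q\|^2\lesssim s^2\gamma_j^2$. Since $Y_1Q=F+G$,
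\begin{equation}\label{eq:z}
z_j=Ab+F_ew+g,\qquad g:=E_3Y_1^*q.
\end{equation}
The entries of $g$ are i.i.d.\ complex Gaussian with variance $O(s^2\gamma_j^2)$.

\emph{Step 2: the one-source fit.} Let $\Pi:=P^\perp_{T\setminus\{\widehat\omega_j\}}$. For $c\in\C^S$,
\[
\Pi Ac=(\widehat A^\dagger Ac)_j\,\Pi\widehat a_j+P_T^\perp Ac.
\]
Put $\chi(c):=(\widehat A^\dagger Ac)_j/(\widehat A^\dagger A)_{jj}$. Subtracting $\chi(c)$ times the same identity for $\mathbf e_j$ gives
\begin{equation}\label{eq:elim}
\Pi Ac=\chi(c)\,\Pi a_j+P_T^\perp A\big(c-\chi(c)\mathbf e_j\big).
\end{equation}
By \eqref{eq:AA}, $\beta:=\chi(b)=1+O(\eta)$. For $c=b$, the last term of \eqref{eq:elim} is thus $O(\eta R)$. Then \eqref{eq:z} and \eqref{eq:eta} show that
\[
\Pi z_j=\beta\,\Pi a_j+f+\Pi g,\qquad\|f\|\lesssim s\gamma_j.
\]

Let $(\widetilde\omega_j,\alpha)$ be the minimizer in the refinement step, and put $y:=\Pi(\alpha\phi(\widetilde\omega_j)-\beta a_j)$. Comparison with the candidate $\beta a_j$ gives $\|y\|^2\le2\,{\rm Re}\langle y,f+g\rangle$. The vector $y$ lies in one of the $N$ subspaces $\spn\{\Pi\phi(\theta),\Pi a_j\}$, which have dimension at most two and do not depend on $E_3$. By a Gaussian tail bound and a union bound over $\theta$ and $j$, with probability at least $1-\delta/3$ we have, for all $j$,
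\[
\|y\|\lesssim t_j:=s\gamma_j\sqrt{\log(N/\delta)}.
\]

\emph{Step 3: return to the true support.} Let $T':=(T\setminus\{\widehat\omega_j\})\cup\{\widetilde\omega_j\}$. Then $\|P_{T'}^\perp a_j\|\le\|y\|/|\beta|\lesssim t_j$. Apply $P_{T'}^\perp=P_{T'}^\perp\Pi$ to \eqref{eq:elim} with $c=\mathbf e_1,\dots,\mathbf e_S$. Since $\sum_k|\chi(\mathbf e_k)|^2\lesssim1$ by \eqref{eq:AA},
\[
\|P_{T'}^\perp A\|_F\lesssim R+t_j\lesssim R.
\]
So Lemma \ref{lem:align} applies to $T'$ with $R_1=O(R)$. It shows that $\widetilde\omega_j\in\Theta_j$. It also shows that a multiple of $\phi(\widetilde\omega_j)$ equals $Ac+v$, where $c_j=1$, $c=\mathbf e_j+O(\epsilon)$ and
\[
\|v\|\le2\|P_{T'}^\perp Ac\|\lesssim t_j+\epsilon R\lesssim t_j.
\]
Hence $a_j$ is within $O(t_j)$ of the span of $T'':=(\Omega\setminus\{\omega_j\})\cup\{\widetilde\omega_j\}$. This span contains all the other columns of $A$, so
\[
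\rho(T'')\lesssim t_j\|W^*\mathbf e_j\|.
\]
Finally, $\gamma_j^2\|W^*\mathbf e_j\|^2=X_{jj}(X^{-1})_{jj}\le\kappa$. Undoing the normalization completes the proof.
\end{proof}

\subsection{Preparation and proof of Theorem \ref{thm:clumps}}

In this subsection the implicit constants depend on $S$ and $n$. Let $w(\omega,\theta):=\min\{1,m|\omega-\theta|\}$.

\begin{lemma}\label{lem:prod}
For the uniform array, and with probability at least $1-1/m$ for a thinned array,
\[
\|P_T^\perp\phi(\omega)\|\gtrsim\sqrt M\prod_{\theta\in T}w(\omega,\theta)\qquad\text{for all }\omega\in\T^n\text{ and }T\subset\T^n\text{ with }|T|\le S.
\]
\end{lemma}

\begin{proof}
Assume $\omega\notin T$. For arbitrary coefficients $c_\theta$, let
\[
f(\xi):=e^{-2\pi i\xi\cdot\omega}-\sum_{\theta\in T}c_\theta e^{-2\pi i\xi\cdot\theta}.
\]
For each $\theta\in T$, choose a coordinate in which the distance $|\omega-\theta|$ is attained. Let $y_\theta$ be the corresponding coordinate vector times
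\[
k:=\min\{\lfloor m/(2S)\rfloor,\ \lfloor1/(2|\omega-\theta|)\rfloor\}.
\]
Then $|e^{-2\pi iy_\theta\cdot\omega}-e^{-2\pi iy_\theta\cdot\theta}|\ge4k|\omega-\theta|\ge w(\omega,\theta)/S$.

Apply to $f$ all the operators $f\mapsto f(\cdot+y_\theta)-e^{-2\pi iy_\theta\cdot\theta}f$. Their product annihilates the terms indexed by $T$, so the result has modulus at least $S^{-S}\prod_\theta w(\omega,\theta)$ everywhere. It is a sum of at most $2^S$ translates of $f$ with unimodular coefficients, and each translation is by at most $m/2$ in each coordinate.

So for each $\xi\in\{0,\dots,\lceil m/2\rceil-1\}^n$, one of these translates of $\xi$ is a grid point at which
\[
|f|\ge t:=(2S)^{-S}\prod_{\theta\in T}w(\omega,\theta).
\]
A grid point arises in this way from at most $2^S$ points $\xi$. Hence $\{|f|\ge t\}$ contains at least a fraction $2^{-S-n}$ of the grid. This proves the lemma for the uniform array.

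For a thinned array we count these level sets. At each grid point $\xi$, the quantity $|f(\xi)|^2-t^2$ is a real polynomial of degree $O(m)$ in $O(1)$ variables. The variables are $t$ and the real and imaginary parts of the $c_\theta$ and of the coordinates of $e^{-2\pi i\omega}$ and $e^{-2\pi i\theta}$. A family of $p$ real polynomials of degree at most $D_0$ in $v$ variables has at most $(CD_0p)^v$ sign patterns, with $C$ absolute \cite{Warren,PR}. So there are at most $m^{O(1)}$ level sets.

By Chernoff's bound, a fixed set of density at least $2^{-S-n}$ contains fewer than $2^{-S-n-1}M$ sensors with probability at most $\exp(-2^{-S-n}M/8)$. A union bound finishes the proof when $C_{S,n}$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clumps}]
By Lemma \ref{lem:prod}, each column of $\Phi$ is at distance $\gtrsim\sqrt M(m\Delta)^{\lambda-1}$ from the span of the others. Hence $\sigma^2\gtrsim M\lambda_S(X)(m\Delta)^{2\lambda-2}$, that is, $\nu^2/\sigma^2\lesssim\zeta$.

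For $\omega\in\Omega$ we have $\sqrt{\lambda_S(X)}\,\|P_{\hO}^\perp\phi(\omega)\|\le r(\hO)$. On the event of Theorem \ref{thm:gauss}, Lemma \ref{lem:prod} therefore gives
\[
\prod_{\theta\in\hO}w(\omega,\theta)\lesssim m\epsilon_*(m\Delta)^{\lambda-1}.
\]
Assign each point of $\hO$ to a nearest clump, and let $\hO_k$ be the set assigned to the clump $\mathcal C_k$. Points of $\hO\setminus\hO_k$ are at distance at least $1/(2m)$ from $\mathcal C_k$. So for $\omega\in\mathcal C_k$,
\begin{equation}\label{eq:clump}
\prod_{\theta\in\hO_k}w(\omega,\theta)\lesssim m\epsilon_*(m\Delta)^{\lambda-1}.
\end{equation}
If $c$ is small enough, this product is less than $(m\Delta/2)^\lambda$.

Suppose that $|\hO_k|\le|\mathcal C_k|$. The product has at most $\lambda$ factors, so each $\omega\in\mathcal C_k$ is at distance less than $\Delta/2$ from some point of $\hO_k$. These points are distinct for distinct $\omega$, and hence $|\hO_k|=|\mathcal C_k|$. No clump therefore receives fewer points than it has sources. Since $|\hO|=S$, equality holds for every clump, and the points of $\hO_k$ are matched with those of $\mathcal C_k$.

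In \eqref{eq:clump}, the factor of the point $\theta$ matched with $\omega$ is $m|\omega-\theta|$. There are at most $\lambda-1$ other factors, each at least $m\Delta/2$. Thus $|\omega-\theta|\lesssim\epsilon_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

As in \cite{Natarajan}, we reduce from exact cover by 3-sets, which is NP-complete \cite{GJ}. An instance is a family $\Theta$ of triples in a universe of $M=3S$ elements. Let $\phi(\theta)$ be the indicator vector of the triple $\theta$. Take $L=S$ and $Y_L:=\mathbf 1\mathbf e_1^*$, where $\mathbf 1$ denotes an all-ones vector.

Suppose that an exact cover $\Omega$ exists. Then $\Phi$ has orthogonal columns, and they sum to $\mathbf 1$. For each $\eta\in(0,1]$,
\[
Y_L=\Phi X_L+E_L\qquad\text{with}\qquad X_L:=\mathbf 1\mathbf e_1^*+\eta I,\quad E_L:=-\eta\Phi.
\]
We have $\|E_L\|_F=\eta\sqrt{3S}$ and $X_L^{-1}=\eta^{-1}\big(I-\mathbf 1\mathbf e_1^*/(1+\eta)\big)$. Hence $\kappa\le\|X_L\|_2^2\|X_L^{-1}\|_2^2\le16S^2/\eta^2$.

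The input, and so the output $\hO$, does not depend on $\eta$. The assumed bound tends to zero with $\eta$, so $r(\hO)<1$ for small $\eta$. Every entry of the first column of $\Phi X_L$ is at least $1$. An element left uncovered by $\hO$ would therefore force $r(\hO)\ge1$. So the $S$ triples in $\hO$ form an exact cover. Running the algorithm and checking its output decides the instance in polynomial time. \qed

\end{document}
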